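\documentclass[aps,pra,amsfonts,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mom}{\mathfrak{m}}

\begin{document}

\title{Quasi-long-range antiferromagnetic order in the flow of a driven ideal Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Simulations have shown that an ideal Fermi gas driven through a narrow orifice into a wide channel develops a staggered vorticity pattern, which was described as short-range correlated. We determine the steady flow far from the orifice exactly and prove that the order is in fact quasi-long-ranged. At zero temperature the pattern has sharp wave numbers and decays only as $1/x$ with the distance $x$ from the orifice, even for a bias as large as the chemical potential. Its amplitude never vanishes in the single-channel regime, and at higher densities it can vanish only at isolated values of the chemical potential. In the single-channel regime the total staggered moment diverges logarithmically, and the $j$th cell of the slowest harmonic carries a moment $\mom/j$ at large $j$. For the parameters simulated earlier, $\mom$ lies between $0.8$ and $1.6$ magnetons, and it grows at least as the square of the channel width. The $1/x$ law requires a sharp Fermi edge: in Boltzmann and uncondensed Bose gases the staggered moment is finite. At weak bias we find a street of closed vortices and obtain its length.
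\end{abstract}

\maketitle

\section{Introduction}

Current patterns in two-dimensional conductors can now be imaged by scanning magnetometry, which has revealed whirlpools in electron fluids~\cite{Aharon,Palm}. Cold atoms can be driven through constrictions with tunable interactions~\cite{Brantut}, and two-dimensional steady states of driven fermions have been prepared on a trapped-ion processor~\cite{Dalmasso}. It is therefore of interest to know how much spatial order a flow can have in the absence of any interaction.

Beria, Iqbal, Di Ventra, and M\"uller~\cite{Beria} addressed this question numerically for free fermions leaving a narrow channel. At low density and strong bias they found an antiferromagnetic arrangement of vorticity near the orifice, with moments of about a tenth of a magneton. They described it as short-range correlated, and attributed it to Friedel oscillations of the Fermi sea into which the gas expands.

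Several related effects are known. Vortices occur in individual scattering states of electron waveguides~\cite{Lent,Berggren}, and Ref.~\cite{Laux} examined whether they survive the sum over occupied states. The beating of transverse modes at a single frequency is familiar from optics~\cite{Soldano}. Interference patterns near biased contacts have been computed on lattices~\cite{Myohanen,Angelescu}, and Ref.~\cite{Gorczyca} studied the Friedel oscillations~\cite{Friedel} of the density in a biased chain. More recent work found ring currents in functionalized graphene~\cite{Walz}, vortices in semiclassical ballistic flow~\cite{Chandra}, and an orbital magnetization in ballistic wires that is uniform along the wire~\cite{Voss}. To our knowledge, the range of the staggered order at finite bias has not been determined. The answer is not obvious, since the beat wave number depends on energy and a finite bias averages over a continuum of beats.

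In this paper we solve this problem for the geometry and the quench of Ref.~\cite{Beria}, with no approximation for the orifice. We show that the staggered pattern extends down the entire channel with a $1/x$ envelope, so that the total staggered moment is infinite. As in Friedel's argument, the power law comes from the end point of an energy integral. Unlike Friedel oscillations, however, it appears in the current, at \emph{differences} of Fermi wave numbers, and only out of equilibrium. The essential step is to prove that its amplitude does not vanish.

Section~\ref{sec:model} defines the quench and the scattering states. The results are derived in Sec.~\ref{sec:results}, experimental scales are estimated in Sec.~\ref{sec:exp}, and Sec.~\ref{sec:concl} concludes. Technical steps are given in the appendices.

\section{Model}
\label{sec:model}

Spinless particles of mass $m$ move in a narrow channel $A=\{x<0,\ |y|<\epsilon/2\}$ joined at $x=0$ to a wide channel $B=\{x>0,\ |y|<W/2\}$. The walls are hard, both channels are infinitely long, and $W\ge 3\epsilon$. This is the continuum problem that was discretized in Ref.~\cite{Beria}, mostly with $W=4\epsilon$. We set $\hbar=2m=k_B=\epsilon=1$. For particles of charge $e$, magnetic moments are then measured in magnetons, $e\hbar/2m$.

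\subsection{Quench protocol}

The initial one-body density matrix is $f(H_0)$, and it evolves with $H$, where
\begin{equation}
H_0=-\nabla^2+V_{\rm in}\theta(x),\qquad H=-\nabla^2+V\theta(-x).
\end{equation}
The constants $V_{\rm in},V\ge0$ are not both zero. The two protocols of Ref.~\cite{Beria} are $V_{\rm in}=0$, $V\approx\mu/2$ (expansion into fermions) and $V_{\rm in}\gg\mu$, $V=0$ (expansion into free space).

Our main interest is the Fermi sea $f(E)=\theta(\mu-E)$, with $\mu>\pi^2$ so that $A$ is populated. To compare statistics we allow any $f$ of bounded variation that vanishes above some energy. Thermal distributions are understood to carry a fixed smooth high-energy cutoff, as in a trap of finite depth.

\subsection{Scattering states}

We use mode matching, which is standard for abrupt constrictions~\cite{Szafer,Delitsyn}. The transverse modes of $B$ are $\chi_n=\sqrt{2/W}\cos q_ny$ for odd $n$ and $\chi_n=\sqrt{2/W}\sin q_ny$ for even $n$, with $q_n=n\pi/W$. The modes $\xi_a$ of $A$ are given by the same formulas with $W=1$, and are extended by zero to $|y|>1/2$. At energy $E$ the longitudinal wave numbers are
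\begin{equation}
k_n=\sqrt{E-q_n^2},\qquad p_a=\sqrt{E-V-\pi^2a^2}.
\end{equation}
They are positive for open modes and positive imaginary for closed ones. We write
\begin{equation}
K=\sum_nk_n|\chi_n\rangle\langle\chi_n|,\qquad P=\sum_ap_a|\xi_a\rangle\langle\xi_a| .
\end{equation}

Let $\psi_a$ be the state with the incoming wave $\xi_ae^{ip_ax}/\sqrt{2p_a}$, which has unit flux, and let $\phi_a(y)=\psi_a(0,y)$. In region $B$,
\begin{equation}
\psi_a=\sum_nb_{na}\chi_n(y)e^{ik_nx},\qquad b_{na}=\ip{\chi_n}{\phi_a}.
\label{eq:psi}
\end{equation}
The derivative $\partial_x\psi_a$ equals $iK\phi_a$ at $x=0^+$ and $i\sqrt{2p_a}\,\xi_a-iP\phi_a$ at $x=0^-$. Matching them on the orifice gives
\begin{equation}
\Lambda\phi_a=\sqrt{2p_a}\,\xi_a,\qquad \Lambda=P+K,
\label{eq:match}
\end{equation}
which is to be tested against functions supported in $|y|\le1/2$. Appendix~\ref{app:match} shows that this equation has a unique solution at every energy. By mirror symmetry, $b_{na}=0$ unless $n$ and $a$ have the same parity.

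For two open modes of $B$ we define the coherence
\begin{equation}
C_{nl}(E)=2\sqrt{k_nk_l}\sum_{a\ {\rm open}}b_{na}b_{la}^* .
\end{equation}
Its trace is the total transmission. The staggered pattern is governed by its off-diagonal elements.

\section{Results}
\label{sec:results}

Our main result is the $1/x$ law, Eq.~(\ref{eq:tail}), together with the proof that its amplitude is nonzero. We first derive the law. We then treat low densities, where explicit bounds are possible, and high densities. Finally we discuss the role of statistics and the limit of weak bias.

\subsection{Steady state}

At long times the current density in $B$ converges to
\begin{align}
{\bf J}&=\int\frac{dE}{2\pi}\,F(E)\sum_{a\ {\rm open}}2\im\psi_a^*\nabla\psi_a,\label{eq:J}\\
F(E)&=f(E-V)-f(E+V_{\rm in}).
\end{align}
Landauer-type limits of this kind are known~\cite{Stefanucci,CGZ,CDP}. Appendix~\ref{app:steady} adapts the argument to the present geometry and excludes bound states, which could cause persistent oscillations. For the Fermi sea, $F$ is the indicator function of the window between
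\begin{equation}
\mu_B=\mu-V_{\rm in}\quad{\rm and}\quad\mu_A=\mu+V .
\end{equation}

The current is divergence free and $J_y(x,0)=0$. Hence
\begin{equation}
{\bf J}=(\partial_yM,-\partial_xM),\qquad M=\int_0^yJ_x\,dy' .
\end{equation}
The streamlines are the level lines of $M$, the vorticity is $-\nabla^2M$, and $eM$ is the orbital magnetization. The open modes in Eq.~(\ref{eq:psi}) contribute to $\sum_a2\im\psi_a^*\partial_x\psi_a$ the amount
\begin{equation}
\sum_nC_{nn}\chi_n^2+\sum_{n<l}\frac{k_n+k_l}{\sqrt{k_nk_l}}\re\!\left[C_{nl}e^{iQ_{nl}x}\right]\chi_n\chi_l,
\label{eq:jx}
\end{equation}
where $Q_{nl}=k_n-k_l$. Here and below, $n<l$ runs over open modes of equal parity.

The first sum gives a laminar background $M_\infty(y)$, of the kind discussed in Ref.~\cite{Voss}. It carries the entire net current. The remainder $\delta M=M-M_\infty$ therefore vanishes on both walls and describes pure loop currents. This is the pattern that we study. With $\vartheta=\pi y/W$, the transverse profile of the pair $(n,l)$ is
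\begin{align}
X_{nl}(y)&=\int_0^y\chi_n\chi_l\,dy'\nonumber\\
&=\frac{\sin(l-n)\vartheta}{\pi(l-n)}-(-1)^n\frac{\sin(l+n)\vartheta}{\pi(l+n)} .
\label{eq:X}
\end{align}

\subsection{Flow far from the orifice}

The difference $\Delta=k_n^2-k_l^2=q_l^2-q_n^2$ does not depend on energy. Thus
\begin{equation}
Q_{nl}=\frac{\Delta}{k_n+k_l},\qquad \frac{dQ_{nl}}{dE}=-\frac{Q_{nl}}{2k_nk_l}<0,
\label{eq:Q}
\end{equation}
and for each pair we may use $Q=Q_{nl}$ as the integration variable. Equations~(\ref{eq:J}) and (\ref{eq:jx}) become
\begin{align}
\delta M&=\sum_{n<l}X_{nl}\re\!\int_0^{\sqrt\Delta}\!\!dQ\,Fh_{nl}\,e^{iQx}+O(x^{-2}),\label{eq:FT}\\
h_{nl}&=\frac{\sqrt{k_nk_l}\,(k_n+k_l)}{\pi Q_{nl}}\,C_{nl}.\label{eq:h}
\end{align}
The error is due to closed modes and is bounded in Appendix~\ref{app:rem}. The pattern along the channel is thus a weighted Fourier transform of the occupation difference $F$.

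The function $h_{nl}$ is continuous, and it vanishes at $Q=\sqrt\Delta$, where $k_l=0$. The function $F$ vanishes at small $Q$. We can therefore integrate by parts without boundary terms. The term in which the derivative acts on $h_{nl}$ is $O(x^{-3/2})$ (Appendix~\ref{app:rem}). Since $Q$ decreases with $E$, the other term gives the Stieltjes integral
\begin{align}
\delta M&=\frac1x\int{\cal A}(E;x,y)\,dF(E)+O(x^{-3/2}),\label{eq:general}\\
{\cal A}&=\sum_{n<l}X_{nl}(y)\im\!\left[h_{nl}(E)\,e^{iQ_{nl}(E)x}\right].
\end{align}
For the Fermi sea, $dF$ consists of two point masses, and we obtain
\begin{equation}
\delta M=\frac{{\cal A}(\mu_B;x,y)-{\cal A}(\mu_A;x,y)}{x}+O(x^{-3/2}).
\label{eq:tail}
\end{equation}

This holds at any bias, uniformly in $y$. The numerator is a finite sum of undamped waves. The expansion may be differentiated, with the derivatives acting on the numerator. In particular, $-\nabla^2$ multiplies each harmonic $e^{iQx}\sin j\vartheta$ by the positive number $Q^2+q_j^2$. The staggered vorticity therefore has a $1/x$ tail exactly when $\delta M$ has one. It remains to show that the numerator is not identically zero.

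\subsection{Low-density regime}
\label{sec:low}

We first assume that a single channel of $A$ is occupied and that the bias does not exceed the chemical potential,
\begin{equation}
\pi^2<\mu\le4\pi^2,\qquad 0\le V\le\mu .
\label{eq:regime}
\end{equation}
We show that $C_{13}(\mu_A)\neq0$ in this whole range, for every $W\ge3$.

Set $E=\mu_A$ and $p=p_1$, and drop the index $a=1$. Write $\phi=\alpha\xi_1+\phi_\perp$ with $\phi_\perp$ orthogonal to $\xi_1$. The function $\phi_\perp$ is even, so it contains only the modes $a=3,5,\dots$. These are closed, with $|p_a|\ge\kappa=\sqrt{9\pi^2-\mu}$. Testing Eq.~(\ref{eq:match}) with $\phi_\perp$ gives
\begin{equation}
\ip{\phi_\perp}{\Lambda\phi_\perp}=-\alpha\ip{\phi_\perp}{K\xi_1}.
\end{equation}
The imaginary part of the left side is at least $\kappa\|\phi_\perp\|^2$. On the right, only the part of $K\xi_1$ orthogonal to $\xi_1$ contributes. With $D=\|K\xi_1\|$, we find
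\begin{equation}
\|\phi_\perp\|\le u|\alpha|,\qquad u=\frac{\sqrt{D^2-|\ip{\xi_1}{K\xi_1}|^2}}{\kappa}.
\label{eq:u}
\end{equation}
Testing with $\xi_1$ instead gives $p\alpha+\ip{\xi_1}{K\phi}=\sqrt{2p}$, so that
\begin{equation}
|\alpha|\ge\frac{\sqrt{2p}}{p+D\sqrt{1+u^2}} .
\label{eq:alpha}
\end{equation}
The overlaps $c_n=\ip{\chi_n}{\xi_1}$ obey $\sum c_n^2=1$ and $\sum q_n^2c_n^2=\pi^2$. Hence $D^2=\sum|E-q_n^2|c_n^2\le E+\pi^2$, and
\begin{equation}
u^2\le\frac{\mu+V+\pi^2}{9\pi^2-\mu}\le\frac95 .
\label{eq:ucrude}
\end{equation}

Next, restrict $\chi_n$ to the orifice, and let $r_n|c_n|$ be the norm of its part orthogonal to $\xi_1$. Then
\begin{equation}
|b_n-\alpha c_n|\le r_nu\,|\alpha c_n| .
\label{eq:b}
\end{equation}
For $n=1,3$ we have $q_n\le\pi$, so $0\le\cos\pi y\le\cos q_ny\le1$ on the orifice. This implies $c_n\ge W^{-1/2}$ and
\begin{equation}
r_n^2\le2\int_{-1/2}^{1/2}(1-\cos\pi y)^2dy=3-\frac8\pi .
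\end{equation}
Together with Eq.~(\ref{eq:ucrude}), this gives $r_nu<0.91$. Therefore
\begin{equation}
|C_{13}|\ge\frac{4p\sqrt{k_1k_3}\,c_1c_3(1-r_1u)(1-r_3u)}{\big(p+D\sqrt{1+u^2}\,\big)^2}>0 .
\label{eq:Cbound}
\end{equation}

No other term of Eq.~(\ref{eq:tail}) can cancel this one. Among pairs of equal parity, $(1,3)$ has the smallest $\Delta$ and the largest $k_n+k_l$. By Eq.~(\ref{eq:Q}), the wave number $Q_*=Q_{13}(\mu_A)$ is thus strictly smaller than all the others. The corresponding harmonic of $\delta M$ is
\begin{equation}
-\frac{2|h_{13}|}{\pi x}\,\sin(Q_*x+\arg C_{13})\,\sin\vartheta\cos^3\vartheta .
\label{eq:neel}
\end{equation}
This is a two-leg N\'eel pattern. It consists of cells of length $\pi/Q_*$ and width $W/2$, whose moments alternate both along and across the channel.

The $j$th cell lies at $x\simeq j\pi/Q_*$. Integrating Eq.~(\ref{eq:neel}) over it gives a moment of modulus $\mom/j+O(j^{-2})$, where
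\begin{equation}
\mom=\frac{W|h_{13}|}{\pi^3}=\frac{\sqrt{k_1k_3}\,(k_1+k_3)^2W^3}{8\pi^6}\,|C_{13}| .
\label{eq:mom}
\end{equation}
To measure the order in the full flow, we define the staggered moment of a length $L$ of the channel,
\begin{equation}
S(L)=\left|\int_W^L\!dx\int\!dy\;{\rm sgn}(y)\,e^{-iQ_*x}\,\delta M\right| .
\end{equation}
All other harmonics, as well as the remainder in Eq.~(\ref{eq:tail}), give convergent integrals. Hence
\begin{equation}
S(L)=\frac\pi2\,\mom\ln L+O(1),\qquad \mom>0 .
\label{eq:log}
\end{equation}
A short-ranged pattern would have a finite $S(\infty)$. Equations~(\ref{eq:tail}) and (\ref{eq:log}) are what we mean by quasi-long-range order.

Since $c_1c_3\ge1/W$ and $k_{1,3}\ge p$, Eqs.~(\ref{eq:Cbound}) and (\ref{eq:mom}) also show that $\mom$ grows at least as $W^2$ at fixed $\mu$ and $V$. The magneton thus sets no limit on the strength of the order.

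As an example, take $W=4$, $\mu=8\pi^2/5$, $V=\mu/2$, and $V_{\rm in}=0$. The initial density in $B$ is $\bar n\epsilon^2\approx1.1$, so this is the central case of Ref.~\cite{Beria}. Appendix~\ref{app:num} gives
\begin{equation}
\frac{2\pi}{Q_*}\approx11.5\,\epsilon,\qquad 0.8\,\frac{e\hbar}{2m}<\mom<1.6\,\frac{e\hbar}{2m}.
\label{eq:numbers}
\end{equation}
Note that $\mom$ is the coefficient of the asymptotic law, and not the moment of the first cell. The period is almost three channel widths, so the order cannot be recognized within a few $W$ of the orifice.

\subsection{High-density regime}

In Ref.~\cite{Beria} the pattern near the orifice fades as the density increases. The $1/x$ tail nevertheless persists. Fix any $W\ge3$, $V$, and $V_{\rm in}$. We show that the numerator of Eq.~(\ref{eq:tail}) is nonzero for all $\mu>\pi^2$, with at most finitely many exceptions in each bounded interval.

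For odd $n$,
\begin{equation}
c_n=\frac{4\pi\cos(q_n/2)}{\sqrt W\,(\pi^2-q_n^2)},
\label{eq:cn}
\end{equation}
which vanishes only if $q_n\in\{3\pi,5\pi,\dots\}$. Whenever $c_n\ne0$, the amplitude $b_{n1}(E)$ has finitely many zeros in each bounded interval (Appendix~\ref{app:match}). We exclude those $\mu$ for which $\mu_A$ is such a zero for an open mode.

Let $a=1,3,\dots,2N-1$ be the open symmetric channels of $A$ at $E=\mu_A$. All modes with $q_n\le(2N-1)\pi$ are then open in $B$. The $q_n$ with odd $n$ have spacing at most $2\pi/3$. At least two of them lie in $(0,\pi]$, and at least two lie in each open interval between consecutive odd multiples of $\pi$. So at least $2N$ of the vectors $(b_{na})_a\in\mathbb C^N$ are nonzero. They cannot be mutually orthogonal, and hence $C_{nl}(\mu_A)\neq0$ for some $n<l$.

It remains to exclude cancellations. Fix a wave number $Q$ that occurs in Eq.~(\ref{eq:tail}) with a nonzero amplitude. Let $j$ be the largest value of $n+l$ among the nonzero terms with this $Q$. By Eq.~(\ref{eq:X}), only terms with $n+l=j$ contain the harmonic $e^{iQx}\sin j\vartheta$. At each Fermi edge there is at most one such term, because $Q_{nl}$ increases strictly with $l-n$ at fixed $n+l$. A cancellation therefore requires
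\begin{equation}
Q_{nl}(\mu+V)=Q_{n'l'}(\mu-V_{\rm in}),\quad n+l=n'+l' .
\end{equation}
This equation is algebraic in $\mu$, so it has finitely many solutions unless it holds identically. If it held identically, the limit $\mu\to\infty$ in Eq.~(\ref{eq:Q}) would give $l^2-n^2=l'^2-n'^2$, and so $(n,l)=(n',l')$. That is impossible, because $Q_{nl}$ is strictly monotonic and $\mu_A>\mu_B$. This proves the claim.

\subsection{Role of statistics and temperature}

The statistics enters Eq.~(\ref{eq:J}) only through $F$, and Eq.~(\ref{eq:general}) isolates its effect. For a Boltzmann gas or an uncondensed Bose gas, $F$ is smooth. One more integration by parts then shows that the integral in Eq.~(\ref{eq:general}) is $O(1/x)$. Hence $\delta M=O(x^{-3/2})$, and the staggered moment is finite at every wave number. Mode interference occurs for any statistics, but the divergence (\ref{eq:log}) is due to the Fermi edge. The exponent is also optimal, since Eq.~(\ref{eq:general}) gives $\delta M=O(1/x)$ for every distribution in our class.

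The relevant edge is that of the \emph{injected} particles. If $\mu_B\le V+\pi^2$, no channel of $A$ is open below $\mu_B$. The current (\ref{eq:J}) is then exactly the same as for an initially empty region $B$, at the same $\mu$ and $V$. For $V_{\rm in}=0$ and $V=\mu/2$ this condition reads $\mu\le2\pi^2$, and it covers the example (\ref{eq:numbers}). In that regime the Fermi sea in $B$ and its Friedel oscillations have no influence on the steady current, contrary to the interpretation proposed in Ref.~\cite{Beria}.

At a small temperature $T$, each point mass in $dF$ is replaced by $[4T\cosh^2((E-\mu_{A,B})/2T)]^{-1}dE$. The remainder in Eq.~(\ref{eq:general}) is uniform in $T$. In the limit $T\to0$ at fixed $xT$ we may linearize $Q_{nl}(E)$, by dominated convergence. Each harmonic of Eq.~(\ref{eq:tail}) is then multiplied by
\begin{equation}
\frac{x/\ell_T}{\sinh(x/\ell_T)},\qquad \ell_T=\frac{2k_nk_l}{\pi TQ_{nl}} .
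\label{eq:lT}
\end{equation}
The corresponding length for Friedel oscillations in mode $n$ is $k_n/\pi T$. The ratio of the two is $2k_l/Q_{nl}$, which is about $16$ in the example (\ref{eq:numbers}). It is large because the two interfering waves have nearly equal travel times, a mechanism known from thermally robust conductance fringes~\cite{Shaw}.

Temperature also cuts off the logarithm. Insert Eq.~(\ref{eq:general}) into $S(\infty)$, and use $\int_W^\infty e^{isx}dx/x=-\ln|s|+O(1)$ for bounded $s\neq0$. The only logarithmic singularity that lies on a peak of $dF$ is that of the pair $(1,3)$ at $\mu_A$. Since $h_{13}$ is H\"older continuous, in the regime (\ref{eq:regime}) we obtain
\begin{equation}
S(\infty)=\frac\pi2\,\mom\ln\frac\mu T+O(1)\qquad(T\to0).
\end{equation}

\subsection{Vortex street at weak bias}

Staggered vorticity need not imply closed streamlines, because the loop currents are superimposed on the laminar background. We now show that closed vortices do appear, in arbitrarily large number, when the bias is small. Take $W=4$, $T=0$, $V_{\rm in}=0$, and $\pi^2<\mu<25\pi^2/16$, and let $V\to0$. The only open modes excited in $B$ are then $n=1,3$.

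In Eq.~(\ref{eq:FT}), $Q$ runs over a short interval with midpoint $\bar Q$ and width $2/\ell_V$, where $\ell_V\simeq4k_1k_3/(VQ_{13})$. On this interval $h_{13}$ is constant up to $O(V)$. Define
\begin{gather}
\sigma=\frac{\sin(x/\ell_V)}{x/\ell_V},\qquad \Phi=\bar Qx+\arg C_{13},\nonumber\\
w=-\left|\frac{b_3}{b_1}\right|\frac{\chi_3}{\chi_1}=\left|\frac{b_3}{b_1}\right|(3-4\cos^2\vartheta).
\end{gather}
Adding the background, we find
\begin{equation}
J_x=\frac V\pi|b_1|^2\chi_1^2\left[k_1+k_3w^2-(k_1+k_3)\sigma w\cos\Phi\right].
\label{eq:street}
\end{equation}
For $x\ge1$ the corrections to $M/V$ and its derivatives are $O(V)+O(e^{-\gamma x})$, uniformly in $x$, where $\gamma>0$ is a lower bound on $|k_5|$ in the bias window. Since $|\chi_n|\le n\chi_1$, the same bound holds for the correction to the bracket.

The discriminant of the bracket, as a polynomial in $w$ at $\cos\Phi=1$, changes sign at
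\begin{equation}
\sigma_c=\frac{2\sqrt{k_1k_3}}{k_1+k_3}.
\end{equation}
Here $k_1/k_3<\sqrt{15/7}$, so $\sigma_c>0.98$. The equation $|\sigma(x)|=\sigma_c$ thus has a unique positive root $x_c$. Fix any small $\delta>0$.

For $x>(1+\delta)x_c$ the bracket is bounded below by a positive constant. For small $V$ we then have $J_x>0$, so no closed streamline enters this region.

For $x<(1-\delta)x_c$ we may freeze $\sigma$ over one period of $\Phi$, with an error $O(V)$. On the lines $\cos\Phi=1$ we have $J_y=0$, and the bracket has two simple zeros, $1\le w_-<w_+\le k_1/k_3$. As $y$ goes from $0$ to $W/2$, $w$ increases from a negative value to $3|b_3/b_1|$, which exceeds $k_1/k_3$ (Appendix~\ref{app:num}). Both zeros therefore lie inside the channel. At $w_-$ we have $\partial_x\partial_yM=0$, $\partial_y^2M=\partial_yJ_x<0$, and $\partial_x^2M\propto-\sigma X_{13}<0$. This point is a nondegenerate maximum of $M$, so it is surrounded by closed streamlines. It survives the corrections once $V$ is small and $x$ exceeds a constant independent of $V$.

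The flow thus contains two mirror-image rows of counterrotating vortices, with one vortex per period in each row. The length of this street is asymptotically $x_c$. Expanding $\sigma^2$ in $x/\ell_V$ and restoring units, we get
\begin{equation}
x_c\approx\sqrt3\,\frac{\hbar\bar v}{V},
\label{eq:xc}
\end{equation}
where $\bar v$ is the harmonic mean of the Fermi velocities of the two modes. The expansion is accurate to $1\%$, because $1-\sigma_c^2<0.036$. The number of vortices diverges as $V\to0$. For $\mu=1.4\pi^2$, each row contains about $0.1\,\mu/V$ of them.

\section{Possible experimental verification}
\label{sec:exp}

For charged particles, the current circulating in a cell of Eq.~(\ref{eq:neel}) is $e|h_{13}|\max X_{13}/x$, where $\max X_{13}=3\sqrt3/8\pi$. In the example (\ref{eq:numbers}) it exceeds $0.08\,(e\mu/\hbar)(\epsilon/x)$, and $\ell_T\approx1.5\,\epsilon\mu/T$.

With the effective mass of GaAs and $\epsilon=100$~nm, one has $\mu\approx0.9$~meV and a period of $1.15~\mu$m. At $x=5~\mu$m the asymptotic formula gives a loop current of a few tenths of a nanoampere per spin. The field directly above the gas is then of the order of a nanotesla. At $100$~mK, $\ell_T\approx16~\mu$m. These estimates neglect disorder and Coulomb interactions, which would have to be screened.

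The signal lies at a wave number $Q_*$ that is fixed by $W$ and $\mu_A$ alone, and it shifts with the bias according to Eq.~(\ref{eq:Q}). This should help to separate it from the background. Cold atoms in a constriction~\cite{Brantut} would allow one to approach the noninteracting limit more closely, and to compare fermions with thermal bosons.

\section{Conclusion}
\label{sec:concl}

We have shown that the antiferromagnetic flow pattern of a driven ideal Fermi gas extends arbitrarily far from the orifice. It decays as $1/x$, with known wave numbers, throughout the single-channel regime (\ref{eq:regime}) and at all but isolated higher densities. In the single-channel regime we bounded its amplitude from below and showed that the staggered moment diverges logarithmically with the length or the inverse temperature. The exclusion principle acts through the sharp edge of the injected distribution. At weak bias the pattern becomes a vortex street of length proportional to $\hbar\bar v/V$.

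Our results concern the closed system in the continuum. We have not treated the Lindblad leads that were also studied in Ref.~\cite{Beria}. It also remains open how weak interactions change the exponent.

\appendix

\section{SOLVABILITY OF THE MATCHING PROBLEM}
\label{app:match}

Let $\cal H$ be the Hilbert space of functions on the orifice, extended by zero, with the norm
\begin{equation}
\|\phi\|_{\cal H}^2=\sum_a\pi a|\ip{\xi_a}{\phi}|^2+\sum_nq_n|\ip{\chi_n}{\phi}|^2 .
\end{equation}
These are the boundary values of waves with locally finite kinetic energy. The operator $\Lambda$ defines a bounded form on $\cal H$. For $\im E\ge0$, all $p_a$ and $k_n$ lie in the closed first quadrant. Therefore
\begin{multline}
(\re+\im)\ip{\phi}{\Lambda\phi}\\
\ge\sum_a|p_a||\ip{\xi_a}{\phi}|^2+\sum_n|k_n||\ip{\chi_n}{\phi}|^2 .
\label{eq:coercive}
\end{multline}
The $q_n^2$ are at least $3\pi^2/W^2$ apart, so $|k_n|<\pi/W$ for at most one $n$. For any $n$, the Cauchy--Schwarz inequality gives $|\ip{\chi_n}{\phi}|^2\le(2/W)\|\phi\|^2\le\frac23\|\phi\|^2$. The last sum is thus at least $\pi\|\phi\|^2/3W$.

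Moreover, $q_n\le|k_n|+|E|^{1/2}$ and $\pi a\le|p_a|+|E-V|^{1/2}$. It follows that the right side of Eq.~(\ref{eq:coercive}) is at least a positive constant times $\|\phi\|^2_{\cal H}$, locally uniformly in $E$. By the Lax--Milgram lemma, $\Lambda$ has a bounded inverse at every such energy, including the thresholds $E_0\in\{q_n^2,\,V+\pi^2a^2\}$.

Away from thresholds $\Lambda$ is analytic in $E$, and near a threshold it is analytic in $\sqrt{E-E_0}$. The same is then true of $\Lambda^{-1}$ and of
\begin{equation}
\beta_{na}=\ip{\chi_n}{\Lambda^{-1}\xi_a},\qquad b_{na}=\sqrt{2p_a}\,\beta_{na}.
\end{equation}
Consequently $\beta_{n1}$ either vanishes identically or has finitely many zeros in each bounded real interval.

To decide between these cases, set $E=-\lambda^2$. Then $\Lambda/i\ge2\lambda$, so $\|\Lambda^{-1}\|\le1/2\lambda$ on $L^2$. Because $0\le\sqrt{\lambda^2+q^2}-\lambda\le q$, we have $\Lambda\xi_1=2i\lambda\xi_1+\zeta$ with $\|\zeta\|\le\pi+\sqrt{\pi^2+V}$. Applying $\Lambda^{-1}$ gives $2i\lambda\beta_{n1}\to c_n$ as $\lambda\to\infty$. Hence $\beta_{n1}\not\equiv0$ whenever $c_n\ne0$.

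\section{APPROACH TO THE STEADY STATE}
\label{app:steady}

We follow the wave-operator method of Refs.~\cite{CGZ,CDP}. Let $H^D$ and $H_0^D$ be the Hamiltonians with the orifice closed by a hard wall. Let $\Gamma(z)$ extend $\phi\in\cal H$ to the decaying solution of energy $z$ in both channels. Matching derivatives on the orifice gives
\begin{equation}
(H-z)^{-1}-(H^D-z)^{-1}=i\,\Gamma\Lambda^{-1}\Gamma^{\sf T},
\label{eq:krein}
\end{equation}
where $\sf T$ denotes the transpose.

By Appendix~\ref{app:match}, matrix elements of the resolvent between compactly supported functions stay bounded as $z$ approaches the real axis away from thresholds. This excludes singular continuous spectrum~\cite{RS}. A normalizable eigenfunction would satisfy $\Lambda\phi=0$ and would therefore vanish. So the spectrum of $H$ is purely absolutely continuous.

At $z=-1$, the map $\Gamma$ is an isometry from $\cal H$ into a sequence space, followed by a diagonal map with entries $O(1/a)$ and $O(1/n)$. It is thus Hilbert--Schmidt, and the difference (\ref{eq:krein}) is trace class. The Kuroda--Birman theorem states that a trace-class resolvent difference implies existence and completeness of the wave operators~\cite{RS}. Hence the strong limit $\Omega=\lim_{t\to\infty}e^{-iHt}e^{iH^Dt}$ is unitary. It maps the standing waves of $H^D$ to the scattering states with the same incoming part. The same arguments apply to the pair $H_0,H_0^D$.

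Let $v$ be supported in one channel. Then $e^{iH^Dt}v$ and $e^{iH_0^Dt}v$ differ only by a phase. Using the intertwining property of both wave operators, and writing $\simeq$ for equality up to a vector whose norm vanishes as $t\to\infty$, we have
\begin{align}
f(H_0)e^{iHt}\Omega v&\simeq f(H_0)e^{iH^Dt}v\simeq e^{iH^Dt}f(H_0^D)v\nonumber\\
&\simeq e^{iHt}\Omega f(H_0^D)v .
\end{align}
Thus $\rho(t)=e^{-iHt}f(H_0)e^{iHt}$ converges strongly to $\Omega f(H_0^D)\Omega^\dagger$. In this state, waves incoming from $A$ have occupation $f(E-V)$ and waves incoming from $B$ have occupation $f(E+V_{\rm in})$. The operator $f(H+V_{\rm in})$ has a real kernel and carries no current. Subtracting it leaves Eq.~(\ref{eq:J}).

Finally, let $\hat J$ be the current smeared with a smooth test function of compact support in the interior, and let $R=(H+1)^{-1}$. The operator $R\hat JR$ is localized and of order $-3$, so it is trace class in two dimensions. The operator $R^{-1}\rho(t)R^{-1}$ has a finite, time-independent norm, because $H-H_0$ is bounded and $f$ vanishes at high energy. Its weak convergence therefore implies that ${\rm Tr}\,\rho(t)\hat J$ converges to the steady value.

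\section{ESTIMATE OF THE REMAINDERS}
\label{app:rem}

Only a bounded energy interval contributes to Eq.~(\ref{eq:J}). It contains finitely many thresholds, and on it $\sum_n|b_{na}|^2$ is bounded. Let $\gamma(E)$ be the smallest decay constant among the closed modes of $B$. For $x\ge1$, the closed part of Eq.~(\ref{eq:psi}) and each of its derivatives are $O(e^{-\gamma(E)x})$, while the open part is bounded. The function $\gamma(E)$ is small only just below a threshold, where it equals $\sqrt{E_0-E}$. Hence $\int dE\,e^{-\gamma(E)x}=O(x^{-2})$, as stated in Eq.~(\ref{eq:FT}).

For the open modes we write
\begin{equation}
h_{nl}=\frac{4k_nk_l(k_n+k_l)}{\pi Q}\sum_{a\ {\rm open}}p_a\beta_{na}\beta_{la}^* .
\end{equation}
This function is continuous, because a new channel enters with $p_a=0$, and it vanishes when $k_l=0$. It is smooth up to the end point $Q=\sqrt\Delta$, since $k_l=(\Delta/Q-Q)/2$. On either side of any other threshold $Q_0$, it is a real-analytic function of $|Q-Q_0|^{1/2}$, by Appendix~\ref{app:match}.

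It follows that $F\,dh_{nl}/dQ$ is a finite sum of terms $G(Q)|Q-Q_0|^{-1/2}$, with $G$ of bounded variation and bounded support. Multiply such a term by $e^{iQx}$ and integrate. The region $|Q-Q_0|<1/x$ contributes $O(x^{-1/2})$. Outside it, the term has total variation $O(x^{1/2})$, so an integration by parts again gives $O(x^{-1/2})$. With the prefactor $1/x$, this is the remainder in Eq.~(\ref{eq:general}).

The constants depend on $F$ only through its support, supremum, and total variation. Derivatives in $x$ multiply $h_{nl}$ by powers of $iQ$, and derivatives in $y$ act on $X_{nl}$. Neither affects the argument.

\section{EXPLICIT BOUNDS FOR $W=4\epsilon$}
\label{app:num}

For $W=4$, Eq.~(\ref{eq:cn}) gives, to the digits shown,
\begin{equation}
c_1=0.6274,\quad c_3=0.5569,\quad c_5=0.4331 .
\end{equation}
The norm of $\chi_n$ on the orifice yields
\begin{equation}
1+r_n^2=\frac{1+q_n^{-1}\sin q_n}{Wc_n^2},
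\end{equation}
so that $r_1<0.46$ and $r_3<0.22$.

For $\mu=8\pi^2/5$ and $V=\mu/2$ we have $E=12\pi^2/5$, $p=0.7746\pi$, and $\kappa=2.7203\pi$. The open symmetric modes of $B$ have
\begin{equation}
(k_1,k_3,k_5)=(1.5289,\,1.3555,\,0.9152)\,\pi .
\end{equation}
The sum rules for $c_n$ reduce the quantities in Eq.~(\ref{eq:u}) to sums over these three modes,
\begin{align}
D^2=\pi^2-E+2\sum_{\rm open}k_n^2c_n^2&<(1.38\pi)^2,\\
\re\ip{\xi_1}{K\xi_1}=\sum_{\rm open}k_nc_n^2&>1.19\pi .
\end{align}
Hence $u<0.26$, and Eq.~(\ref{eq:Cbound}) gives $|C_{13}|>0.26$. Flux conservation gives $|C_{13}|\le(C_{11}+C_{33})/2\le1/2$. Equation~(\ref{eq:mom}) reads $\mom=3.09\,|C_{13}|$, which proves Eq.~(\ref{eq:numbers}).

For the vortex street, $\mu<25\pi^2/16$ and $V\to0$, so Eq.~(\ref{eq:ucrude}) gives $u<0.59$. By Eq.~(\ref{eq:b}),
\begin{equation}
3\left|\frac{b_3}{b_1}\right|\ge\frac{3c_3(1-r_3u)}{c_1(1+r_1u)}>1.8>\sqrt{\frac{15}7}>\frac{k_1}{k_3}.
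\end{equation}

\begin{thebibliography}{99}

\bibitem{Aharon} A. Aharon-Steinberg \emph{et al.}, Nature \textbf{607}, 74 (2022).
\bibitem{Palm} M. L. Palm \emph{et al.}, Science \textbf{384}, 465 (2024).
\bibitem{Brantut} J.-P. Brantut, J. Meineke, D. Stadler, S. Krinner, and T. Esslinger, Science \textbf{337}, 1069 (2012).
\bibitem{Dalmasso} A. Dalmasso \emph{et al.}, arXiv:2605.08350.
\bibitem{Beria} M. Beria, Y. Iqbal, M. Di Ventra, and M. M\"uller, \emph{Quantum-statistics-induced flow patterns in driven ideal Fermi gases}, arXiv:1306.0422.
\bibitem{Lent} C. S. Lent, Appl. Phys. Lett. \textbf{57}, 1678 (1990).
\bibitem{Berggren} K.-F. Berggren and Z.-L. Ji, Phys. Rev. B \textbf{47}, 6390 (1993).
\bibitem{Laux} S. E. Laux, A. Kumar, and M. V. Fischetti, \emph{Does circulation in individual current states survive in the total current density?}, IBM Research Report RC22798 (2003).
\bibitem{Soldano} L. B. Soldano and E. C. M. Pennings, J. Lightwave Technol. \textbf{13}, 615 (1995).
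\bibitem{Myohanen} P. My\"oh\"anen, A. Stan, G. Stefanucci, and R. van Leeuwen, Phys. Rev. B \textbf{80}, 115107 (2009).
\bibitem{Angelescu} N. Angelescu, M. Bundaru, R. Bundaru, and I. Popescu, arXiv:1012.0399.
\bibitem{Gorczyca} A. Gorczyca, M. M. Ma\'ska, and M. Mierzejewski, arXiv:0704.2256.
\bibitem{Friedel} J. Friedel, Philos. Mag. \textbf{43}, 153 (1952).
\bibitem{Walz} M. Walz, J. Wilhelm, and F. Evers, Phys. Rev. Lett. \textbf{113}, 136602 (2014).
\bibitem{Chandra} M. Chandra, G. Kataria, and D. Sahdev, arXiv:1910.13737.
\bibitem{Voss} J. Voss, I. A. Ado, and M. Titov, arXiv:2405.11979.
\bibitem{Szafer} A. Szafer and A. D. Stone, Phys. Rev. Lett. \textbf{62}, 300 (1989).
\bibitem{Delitsyn} A. Delitsyn and D. S. Grebenkov, Q. J. Mech. Appl. Math. \textbf{71}, 537 (2018).
\bibitem{Stefanucci} G. Stefanucci and C.-O. Almbladh, Phys. Rev. B \textbf{69}, 195318 (2004).
\bibitem{CGZ} H. D. Cornean, C. Gianesello, and V. Zagrebnov, arXiv:1005.3914.
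\bibitem{CDP} H. D. Cornean, P. Duclos, and R. Purice, arXiv:1006.4272.
\bibitem{Shaw} S. E. J. Shaw, R. Fleischmann, and E. J. Heller, \emph{Quantum coherence beyond the thermal length}, arXiv:cond-mat/0105354.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics} (Academic Press, New York), Vol.~III (1979), Sec.~XI.3, and Vol.~IV (1978), Sec.~XIII.6.

\end{thebibliography}

\end{document}
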